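# Travelling waves along metastable interfaces for parabolic gradient systems: existence and global convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article deals with waves that travel along an interface and change its inner structure, for systems of the form
$$u_t=\Delta u-\nabla W(u).$$
For a multi-well potential in the plane, it is proved that every one-dimensional connection which does not minimize the action is invaded by a travelling wave, whatever the difference of actions. If a single nondegenerate connection lies below the invaded one, the wave joins the two at an exponential rate. This answers a question of Oliver-Bonafoux, who had solved it for a small difference of actions.

When the invaded connection is linearly stable, it is also proved that every suitably localized solution with a lower energy in its wake reaches a constant speed and converges to a compact set of such waves. This second result holds for stationary solutions in any dimension, with no nondegeneracy assumption. The proofs rest on weighted energies in travelling frames. No comparison principle is available.

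## 1 Introduction and statements of the main results

### 1.1 System, semi-flow

Let us consider the system
$$u_t=\Delta u-\nabla W(u),\qquad (x,y)\in\mathbb R^n\times\mathbb R,\qquad u\in\mathbb R^d, \tag{1.1}$$
where $W$ is of class $C^2$ and, for some $R_0>0$,
$$u\cdot\nabla W(u)\ge0\quad\text{whenever }|u|\ge R_0. \tag{H$_{\rm coerc}$}$$
Every ball $\{|u|\le R\}$ with $R\ge R_0$ is invariant, so bounded initial conditions give bounded global solutions.

Waves will travel in the direction $y$. We write $v(y)$ for $v(\cdot,y)$ and $\|\cdot\|$ for the norm of $L^2(\mathbb R^n)$. Integrals with no domain or differential are taken over $\mathbb R^{n+1}$.

### 1.2 Invaded stationary solution

Let $\gamma(x)$ be a bounded solution of $\Delta_x\gamma=\nabla W(\gamma)$ on $\mathbb R^n$. We may assume that $\sup|\gamma|<R_0$. Let us write
$$G(x,v)=W(\gamma+v)-W(\gamma)-\nabla W(\gamma)\cdot v,\qquad g=\nabla_vG,$$
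so that $w=u-\gamma$ solves $w_t=\Delta w-g(x,w)$. For $\psi$ in $H^1\cap L^\infty(\mathbb R^n)$, the energy of $\gamma+\psi$ relative to $\gamma$ is
$$\mathcal V(\psi)=\int_{\mathbb R^n}\Big(\tfrac12|\nabla\psi|^2+G(x,\psi)\Big)dx .$$
Let us call *energy gap* the quantity $\Lambda=-\inf\mathcal V$, and assume that
$$0<\Lambda<+\infty. \tag{H$_{\rm gap}$}$$
Thus $\gamma$ is not a minimizer, and only a finite energy can be gained by modifying it.

Let $\mu_1$ denote the bottom of the spectrum of $-\Delta_x+D^2W(\gamma)$, and let $c_{\rm lin}=2\sqrt{\max(-\mu_1,0)}$. The solution $\gamma$ is called *stable* if $\mu_1\ge0$, that is, if $c_{\rm lin}=0$. Because of translations, an interface never satisfies $\mu_1>0$.

### 1.3 Travelling waves

Let $L^2_c$ and $H^k_c$ denote the spaces built on $\mathbb R^{n+1}$ with the measure $e^{cy}dx\,dy$.

**Definition 1** (travelling wave invading $\gamma$). A *wave invading $\gamma$ at the speed $c>0$* is a solution $\phi(x,y-ct)$ of (1.1) such that $v=\phi-\gamma$ is bounded and nonzero, and
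$$\int_{y>0}|v|^2+\int_{y<0}e^{cy}|v|^2<+\infty .$$
The wave is *steep* if $v\in L^2_c$.

The function $v$ then solves
$$\Delta v+cv_y=g(x,v). \tag{1.2}$$

### 1.4 Energy in a travelling frame

For $v$ in $H^1_c\cap L^\infty$, let us write
$$e_v(y)=\tfrac12\|v_y(y)\|^2+\mathcal V(v(y)),\qquad \mathcal E_c[v]=\int_{\mathbb R}e^{cy}e_v(y)\,dy .$$
A translation in $y$ multiplies $\mathcal E_c$ by a positive factor and so preserves its sign. The *maximal speed* is
$$c^*=\sup\{c>0:\ \mathcal E_c[v]<0\text{ for some }v\in H^1_c\cap L^\infty\}.$$
It is positive and finite (Lemma 3).

**Definition 2** (admissible solution, variational speed). A bounded solution $u=\gamma+w$ is *admissible* if, for some $c_+>c^*$, the function $w(\cdot,0)$ belongs to $H^1_c$ for every $c$ in $(0,c_+]$. Let
$$E_c(t)=e^{-c^2t}\,\mathcal E_c[w(\cdot,t)],\qquad \mathcal C=\{c\in(0,c_+]:E_c(t)<0\text{ for some }t\}.$$
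The *variational speed* of $u$ is $\bar c=\sup\mathcal C$, with $\bar c=0$ if $\mathcal C$ is empty.

### 1.5 Main results

Assumptions (H$_{\rm coerc}$) and (H$_{\rm gap}$) are in force.

**Theorem 1** (global convergence). *Let $u=\gamma+w$ be an admissible solution with $\bar c>c_{\rm lin}$, and let*
$$Z(t)=\frac1{\bar c}\ln\int e^{\bar cy}|w(x,y,t)|^2 .$$
*Then $Z'(t)\to\bar c$ as $t\to+\infty$. Moreover there is a nonempty compact connected set $\mathcal T\subset H^1_{\bar c}$, each element of which defines a steep wave invading $\gamma$ at the speed $\bar c$, such that*
$$\operatorname{dist}_{H^1_{\bar c}}\big(w(\cdot,Z(t)+\cdot,t),\mathcal T\big)\to0 .$$
*In particular, for every $L>0$,*
$$\inf_{v\in\mathcal T}\ \sup_{x\in\mathbb R^n,\ y\ge-L}\big|u(x,Z(t)+y,t)-\gamma(x)-v(x,y)\big|\to0 .$$

**Theorem 2** (existence of a fastest steep wave). *A steep wave invading $\gamma$ at a speed greater than $c_{\rm lin}$ exists if and only if $c_{\rm lin}<c^*$. This always holds if $\gamma$ is stable. When it holds, some steep wave travels at the speed $c^*$, it minimizes $\mathcal E_{c^*}$, and no steep wave is faster.*

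**Remarks.**

1. If $\gamma$ is stable, Theorem 1 applies to every admissible solution such that
$$\limsup_{y\to-\infty}\int_y^{+\infty}e_{w(\cdot,0)}(y')\,dy'<0 \tag{1.3}$$
(Lemma 3). An example is an initial condition equal to $\gamma$ for $y\ge L$ and to a state of lower energy for $y\le-L$, with an arbitrary bounded $H^1$ perturbation in between.
2. Uniqueness of the wave is not claimed. If the steep waves of speed $\bar c$ are isolated up to translation in $y$, then $\mathcal T$ is a single profile.

### 1.6 Implications for interfaces in the plane

In this subsection $n=1$. The potential $W$ is nonnegative and has finitely many zeros, called *wells*, at which $D^2W$ is positive definite. The *action* of a path $q$ is
$$\mathcal A(q)=\int_{\mathbb R}\big(\tfrac12|q'|^2+W(q)\big)\,dx .$$
A *connection* is a bounded nonconstant solution of $q''=\nabla W(q)$ with finite action. It joins two wells, possibly equal. It is *nondegenerate* if $q'$ spans the kernel of $-\partial_x^2+D^2W(q)$.

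A *chain* from a well $a^-$ to a well $a^+$ is a finite sequence of connections with matching ends, and its action is the sum of their actions. If $a^-=a^+$, the constant $a^-$ counts as a chain of length zero.

Let $\gamma$ be a connection from $a^-$ to $a^+$, and let $m$ be the infimum of the action over the paths joining these wells. Then $\mathcal V(\psi)=\mathcal A(\gamma+\psi)-\mathcal A(\gamma)$ and $\Lambda=\mathcal A(\gamma)-m$. So (H$_{\rm gap}$) just says that $\gamma$ is not minimal.

**Theorem 3** (every non-minimal connection is invaded). *Assume that $\mathcal A(\gamma)>m$.*

1. *If $\gamma$ is stable, a steep wave invades it at the speed $c^*$. If $\gamma$ is unstable and $W$ is $C^3$, a wave invades it at every large enough speed. These waves converge exponentially to $\gamma$ in $H^1(\mathbb R)$ as $y\to+\infty$.*
2. *For every wave $\phi$ invading $\gamma$ at a speed $c$, the action $\mathcal A(\phi(y))$ converges, as $y\to-\infty$, to*
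$$\ell=\mathcal A(\gamma)-c\int|\phi_y|^2<\mathcal A(\gamma),$$
*and $\ell$ is the action of a chain from $a^-$ to $a^+$.*
3. *Assume that every chain from $a^-$ to $a^+$ with action below $\mathcal A(\gamma)$ is a constant or a single nondegenerate connection. Then $\phi(y)$ converges exponentially in $H^1(\mathbb R)$, as $y\to-\infty$, to a fixed translate of one of them.*

**Corollary 1** (conversion of the interface). *Assume that $\gamma$ is stable, that $\mathcal A(\gamma)>m$, and that every chain from $a^-$ to $a^+$ with action below $\mathcal A(\gamma)$ has action $m$. Let $u(\cdot,0)-\gamma$ be bounded, compactly supported and in $H^1$. Then one of the following holds.*

1. *The quantity $\int|u_t|^2$ is integrable in time and goes to $0$.*
2. *Theorem 1 applies in both directions $\pm y$, with fronts at $Z^+(t)$ and $-Z^-(t)$, and*
$$\int_{-Z^-(t)}^{Z^+(t)}\big(\mathcal A(u(\cdot,y,t))-m\big)\,dy=o(t).$$

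*The second case occurs whenever $\mathcal E_0[u(\cdot,0)-\gamma]<0$.*

**Remark.** Two arbitrary connections with different actions need not be joined by a wave. Take a decoupled system in which each factor has two connections $\gamma_i^\pm$, with $\mathcal A(\gamma_i^+)>\mathcal A(\gamma_i^-)$. No wave joins $(\gamma_1^+,\gamma_2^-)$ and $(\gamma_1^-,\gamma_2^+)$. Indeed, by Lemma 4, neither component can have a larger action behind the wave than ahead of it.

### 1.7 Short historical review

For scalar equations on the line, global convergence towards bistable fronts is due to Fife and McLeod [7]. The energy $\mathcal E_c$ appears in their work. It was developed by Muratov [13] and used to construct waves for systems by Lucia, Muratov and Novaga [11], in cylinders of bounded cross-section, and by Alikakos and Katzourakis [3], on the line.

Convergence without a maximum principle was obtained on the line by Gallay and Risler [9], Risler [17], and Gallay and Joly [8]. Oliver-Bonafoux and Risler treated pushed fronts [15] and the existence of fronts invading any non-minimal critical point [16].

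In the plane, two minimizing connections can be joined by a stationary solution [1, 12, 18, 20]. For two connections with different actions, Alikakos and Fusco [2] report simulations in which a wave runs along the interface and converts it to the type of lesser action. Three-phase waves in a strip were constructed by Chen, Chien and Huang [4].

The closest work is that of Oliver-Bonafoux [14], who asks whether two such connections are joined by a wave. He proves it when they are nondegenerate local minimizers and two further conditions hold:

- the difference of actions is below a constant fixed by the local structure of the action;
- every path with action below the higher level is close to a translate of the lower connection.

Convergence behind the wave requires a second smallness condition, and convergence in $H^1$ is left as a conjecture in the preprint version. Theorem 3 needs no smallness, and allows the invaded connection to be degenerate or unstable. To our knowledge, Theorem 1 is the first convergence result for these waves.

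Several of our tools are borrowed. The variational speed and the weighted Poincaré inequality, used in place of strict stability, come from [13, 15]. The comparison of dissipations in two frames comes from [9]. The plan of controlling first the retreat of the front and then its leading tail comes from [8], in the form given in [15].

The new difficulty is the unbounded cross-section, in which energy may spread or escape. It is handled by the slice bound $e_v\ge-\Lambda$ and by Lemma 5.

## 2 Preliminaries

### 2.1 Regularity

For $t\ge1$, a bounded solution is bounded in $C^{2,\alpha}(\mathbb R^{n+1})$ and has a bounded time derivative. On bounded sets of values, $|g|\le C|v|$ and $|G|\le C|v|^2$.

If $v$ is bounded by $M$ and $M$-Lipschitz, integration over a ball of radius $|v(x,y)|/2M$ gives
$$|v(x,y)|^{n+3}\le C(M,c)\,e^{-cy}\,\|v\|_{L^2_c}^2 . \tag{2.1}$$

If $\Delta p+cp_y=Bp$ for a bounded matrix field $B$, interior elliptic estimates give
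$$\|p\|_{H^2(|y-y_0|<1/2)}\le C\|p\|_{L^2(|y-y_0|<1)} . \tag{2.2}$$
This applies both to a bounded solution $v$ of (1.2) and to $v_y$.

### 2.2 Time derivative of energy in a travelling frame

**Lemma 1** (dissipation). *Let $c\ge0$ and $w(\cdot,0)\in H^1_c\cap L^\infty$. Then $w$ is continuous with values in $H^1_c$. For $t>0$ it takes values in $H^2_c$ and is $C^1$ with values in $L^2_c$. With*
$$D_c(t)=\int e^{c(y-ct)}|w_t+cw_y|^2,$$
*one has $E_c'=-D_c$ and*
$$D_c(t+1)\le C\int_t^{t+1}D_c(\tau)\,d\tau,\qquad \|w(\cdot,t+1)\|_{H^1_c}\le C\|w(\cdot,t)\|_{L^2_c}. \tag{2.3}$$

*Proof.* Modify $W$ outside the range of $u$ so that $D^2W$ is bounded. The function $f=e^{cy/2}w(x,y+ct,t)$ solves
$$f_t=\Delta f-\tfrac{c^2}4f-F(f),\qquad F(f)=e^{cy/2}g(x,e^{-cy/2}f).$$
The map $F$ is globally Lipschitz on $L^2$. This equation is the $L^2$ gradient flow of the energy, and $D_c=\|f_t\|^2_{L^2}$. The regularity and the energy identity follow from standard semigroup theory [10].

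Gronwall's lemma applied to time differences of $f$ gives $D_c(t')\le e^{C(t'-t)}D_c(t)$ for $0<t\le t'$, hence the first bound. The second follows from Duhamel's formula. ∎

### 2.3 Poincaré inequality and lower bound on energy

Let $c>0$. Expanding $\int_{y>Y}e^{cy}|v_y+\frac c2v|^2\ge0$ gives, whenever the integrals converge,
$$\int_{y>Y}e^{cy}|v_y|^2\ge\frac c2e^{cY}\|v(Y)\|^2+\frac{c^2}4\int_{y>Y}e^{cy}|v|^2 . \tag{2.4}$$

Given $c_0>c_{\rm lin}$, let us choose $\mu$ with $\max(-\mu_1,0)<\mu<c_0^2/4$, and set $\theta=1-4\mu/c_0^2$. Let us then choose $\delta>0$ such that
$$|D^2W(\gamma(x)+v)-D^2W(\gamma(x))|\le\mu+\mu_1\quad\text{for }|v|\le\delta .$$
If each $B(x)$ is an average of such Hessians, the definition of $\mu_1$ yields
$$\|\nabla_x\psi\|^2+\int_{\mathbb R^n}B\psi\cdot\psi\,dx\ge-\mu\|\psi\|^2\qquad\text{for }\psi\in H^1(\mathbb R^n). \tag{2.5}$$
For $|v|\le\delta$, both $2G(x,v)$ and $g(x,v)\cdot v$ have the form $Bv\cdot v$ with such a $B$.

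**Lemma 2** (lower bound on energy). *Let $c\ge c_0$ and $v\in H^1_c\cap L^\infty$, with $|v|\le\delta$ for $y\ge Y$. Then*
$$\mathcal E_c[v]\ge\frac\theta2\int e^{cy}|v_y|^2-\frac\Lambda c\,e^{cY}. \tag{2.6}$$
*In particular, $\mathcal E_c[v]\ge0$ if $|v|\le\delta$ everywhere. If $\mathcal E_c[v]\le0$, then*
$$\int e^{c(y-Y)}|v|^2\le\frac{8\Lambda}{\theta c^3}. \tag{2.7}$$

*Proof.* For $y<Y$, use $\mathcal V\ge-\Lambda$. For $y>Y$, use $2\mathcal V(v(y))\ge-\mu\|v(y)\|^2$ and (2.4). This gives (2.6). The other claims follow by letting $Y\to-\infty$, in (2.6) and in (2.4) respectively. ∎

### 2.4 Basic properties of the variational structure

**Lemma 3** (maximal speed).

1. *In the definition of $c^*$, one may require that $v$ have compact support and that $|\gamma+v|\le R_0$.*
2. *Condition (1.3) implies $\bar c>0$.*
3. *One has $0<c^*<+\infty$ and $\mathcal E_{c^*}\ge0$.*

*Proof.* 1. Cutting off $v$ at a large distance changes $\mathcal E_c[v]$ by an arbitrarily small amount. For compactly supported $v$, the quantity $\mathcal E_c[v]$ is the difference between the weighted energies of $\gamma+v$ and $\gamma$. By (H$_{\rm coerc}$), it does not increase when $\gamma+v$ is projected radially onto the ball of radius $R_0$.

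2. Let $F(y)$ be the integral in (1.3). By Fubini's theorem, $E_c(0)=\int_{\mathbb R}ce^{cy}F(y)\,dy$. The function $F$ decays exponentially at $+\infty$ and is at most some $-\varepsilon<0$ near $-\infty$. Hence $\limsup_{c\to0}E_c(0)\le-\varepsilon$.

3. Take $\psi$ with $\mathcal V(\psi)<0$, and a smooth function $\beta$ equal to $1$ for $y\le0$ and to $0$ for $y\ge1$. Then $\mathcal E_c[\beta\psi]=\mathcal V(\psi)/c+O(1)$ as $c\to0$, so $c^*>0$.

Let $K$ bound $|D^2W|$ on the ball of radius $R_0$. Claim 1 and (2.4) give $c^*\le2\sqrt K$. Finally, $\mathcal E_c[v]$ is continuous in $c$ when $v$ has compact support, so $\mathcal E_{c^*}\ge0$. ∎

### 2.5 Energy of a travelling wave

Identity (2.9) below is due to Muratov [13] for bounded cross-sections. The lemma also holds when $\Lambda=0$.

**Lemma 4** (energy identities). *Let $\gamma+v$ be a wave invading $\gamma$ at the speed $c$. Then*
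$$H(y):=\tfrac12\|v_y(y)\|^2-\mathcal V(v(y))=c\int_y^{+\infty}\|v_y(y')\|^2dy'\le\Lambda . \tag{2.8}$$
*In particular, no such wave exists if $\Lambda=0$. If the wave is steep, then for $0<c'\le c$ one has $v\in H^2_{c'}$ and*
$$\mathcal E_{c'}[v]=\Big(1-\frac c{c'}\Big)\int e^{c'y}|v_y|^2 . \tag{2.9}$$

*Proof.* By (2.2) and (1.2), the function $H$ is $C^1$ and $H'=-c\|v_y\|^2$. It is integrable at $+\infty$, which gives the equality in (2.8). For every $c'$,
$$(e^{c'y}H)'=e^{c'y}\big((c'-c)\|v_y\|^2-c'e_v\big). \tag{2.10}$$
For $c'=c$, both $e^{cy}H$ and its derivative are integrable at $-\infty$. Therefore
$$e^{cy}H(y)=-c\int_{-\infty}^ye^{cy'}e_v(y')\,dy'\le\Lambda e^{cy},$$
which completes (2.8).

If the wave is steep, then $v_y\in L^2\cap L^2_c\subset L^2_{c'}$. By (2.4) and (2.2), $v\in H^2_{c'}$. Integrating (2.10) over $\mathbb R$ gives (2.9). ∎

### 2.6 Compactness

**Lemma 5** (no escape in the transverse directions). *Let $c_{\rm lin}<c_0<c<a$. Let $(v_k)$ be a sequence in $H^2_c$ which is bounded in $C^{2,\alpha}$, in $L^2_{c_0}$ and in $L^2_a$. Assume that*
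$$f_k:=\Delta v_k+c\,\partial_yv_k-g(x,v_k)\to0\quad\text{in }L^2_c .$$
*Then a subsequence converges in $H^1_c$ to a bounded solution of (1.2).*

*Proof.* **Step 1: limits of $\gamma$ at infinity are minimizers.** Let $|x_k|\to+\infty$ and $\gamma(x_k+\cdot)\to\gamma_\infty$ locally uniformly. Suppose that the energy gap of $\gamma_\infty$ is not zero. Then some compactly supported $\psi$ satisfies
$$\mathcal V(\psi(\cdot-x_k))\le-\varepsilon<0\quad\text{for all large }k .$$
Summing many of these translates, with disjoint supports, gives $\Lambda=+\infty$. This contradicts (H$_{\rm gap}$).

**Step 2: for every $L$ there is an $R$ such that $|v_k|\le\delta$ on $\{|x|\ge R,\ |y|\le L\}$ for all large $k$.** Otherwise, along a subsequence, there are points $(x_k,y_k)$ with $|x_k|\to+\infty$, $|y_k|\le L$ and $|v_k(x_k,y_k)|>\delta$.

After a further extraction, $\gamma(x_k+\cdot)$ and $v_k(x_k+\cdot,\cdot)$ converge locally in $C^2$, to $\gamma_\infty$ and $v_\infty$. The function $v_\infty$ is nonzero and belongs to $L^2_c$. It therefore defines a wave invading $\gamma_\infty$, which contradicts Step 1 and Lemma 4.

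**Step 3: strong convergence.** Extract a subsequence converging locally in $C^2$. Its limit $v$ solves (1.2) and lies in $L^2_{c_0}\cap L^2_a$, hence in $H^2_c$. Let $r_k=v_k-v$, and let $B_k$ be the average of $D^2W$ on the segment from $\gamma+v$ to $\gamma+v_k$. Testing the equation for $r_k$ against $e^{cy}r_k$ gives
$$\int e^{cy}\big(|\nabla r_k|^2+B_kr_k\cdot r_k\big)\to0 . \tag{2.11}$$

Let $\Omega_k$ be the set where $|v_k|>\delta$ or $|v|>\delta$. We claim that $\int_{\Omega_k}e^{cy}|r_k|^2\to0$. The region $|y|>L$ contributes at most $C(e^{-(c-c_0)L}+e^{-(a-c)L})$. By Step 2, the rest of $\Omega_k$ lies in a fixed compact set, on which $r_k\to0$ uniformly. This proves the claim.

In (2.11) we may thus replace $B_k$ by $D^2W(\gamma)$ on $\Omega_k$. Inequalities (2.5) and (2.4) then give
$$\Big(\frac{c^2}4-\mu\Big)\int e^{cy}|r_k|^2\le o(1).$$
Returning to (2.11), we find that $r_k\to0$ in $H^1_c$. ∎

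## 3 Proof of the main results

### 3.1 Set-up

Let $u=\gamma+w$ satisfy the assumptions of Theorem 1. For fixed $t$, the energy $E_c(t)$ is continuous in $c\in(0,c_+]$, so $\mathcal C$ is open in $(0,c_+]$. Since $\bar c\le c^*<c_+$, the speed $\bar c$ does not belong to $\mathcal C$. In other words,
$$E_{\bar c}(t)\ge0\quad\text{for all }t. \tag{3.1}$$

Let us fix $c_0$ in $\mathcal C\cap(c_{\rm lin},\bar c)$, and $\mu,\theta,\delta$ as in Section 2.3. Since $\bar c^2/4>\mu$, we can choose speeds
$$c_0<c_1<c_2<\bar c<a\le c_+,\qquad c_1,c_2\in\mathcal C,$$
with $c_1$ and $a$ so close to $\bar c$ that
$$\kappa:=\frac{ac_1}2-\frac{a^2}4-\mu>0 . \tag{3.2}$$

After a translation of time, we may assume that for all $t\ge-1$ the bounds of Section 2.1 hold and the three energies $E_{c_i}(t)$ are negative. Constants denoted by $C$ may depend on the solution, but not on time.

### 3.2 Invasion point

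Let us define
$$Y(t)=\sup\{y:\ \sup_x|w(x,y,t)|>\delta\},\qquad v^t(x,y)=w(x,Y(t)+y,t).$$
The set in this definition is nonempty by Lemma 2 and bounded above by (2.1). By uniform continuity, $\sup_x|v^t(x,0)|=\delta$. Inequalities (2.7) and (2.1) give
$$\|v^t\|_{L^2_{c_0}}\le C,\qquad\|v^t\|_{L^2_{\bar c}}\ge1/C . \tag{3.3}$$

**Lemma 6** (the invasion point cannot fall back). *There is a constant $C_0\ge0$ such that*
$$Y(t')\ge Y(t)+c_1(t'-t)-C_0\qquad\text{for }0\le t\le t'.$$

*Proof.* The function $w$ is Lipschitz in space and time. So there are $r\in(0,1]$ and $\eta>0$, independent of $t$, such that $\|w(\cdot,Y(t),\tau)\|^2\ge\eta$ for all $\tau$ in $[t-r,t]$. For these times, (2.4) gives
$$\int_{y>Y(t)}e^{c_1(y-Y(t))}|w_y(x,y,\tau)|^2\ge\frac{c_1\eta}2 .$$
Moreover,
$$|w_t+c_1w_y|^2+|w_t+c_2w_y|^2\ge\tfrac12(c_2-c_1)^2|w_y|^2 .$$
For $y\ge Y(t)$, $\tau\le t$ and $i=1,2$, the weights satisfy
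$$e^{c_i(y-c_i\tau)}\ge e^{c_i(Y(t)-c_it)}\,e^{c_1(y-Y(t))}.$$
Combining these three inequalities, we obtain
$$\sum_{i=1,2}e^{-c_i(Y(t)-c_it)}\int_{t-r}^tD_{c_i}(\tau)\,d\tau\ge\tfrac14\,r\,c_1\eta\,(c_2-c_1)^2=:2\eta'.$$

One of the two terms, with index $i$, is at least $\eta'$. Since $E_{c_i}(t-r)<0$, Lemmas 1 and 2 yield, for $t'\ge t$,
$$-\frac\Lambda{c_i}e^{c_i(Y(t')-c_it')}\le E_{c_i}(t')\le E_{c_i}(t)\le-\eta'e^{c_i(Y(t)-c_it)} .$$
Take logarithms and use $c_i\ge c_1$. ∎

### 3.3 Uniform decay ahead of the invasion point

**Lemma 7** (bound in a stronger weight). *The functions $v^t$, for $t\ge1$, are bounded in $H^1_a$.*

*Proof.* Fix $t\ge0$. For $\tau$ in $[0,t]$, let
$$\xi=y-Y(t)+c_1(t-\tau)-C_0 .$$
By Lemma 6, $\xi\le y-Y(\tau)$. In particular, $|w(x,y,\tau)|\le\delta$ where $\xi\ge0$.

Let $\chi$ be a smooth function with values in $[0,1]$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,+\infty)$. Set
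$$\zeta(\xi)=\chi(\xi)e^{a\xi/2},\qquad N(\tau)=\int\zeta^2|w|^2 .$$
Integration by parts gives
$$\int\zeta^2w\cdot w_{yy}=\int\zeta'^2|w|^2-\int|(\zeta w)_y|^2 .$$
Using (2.5) on each slice, and then (3.2), we get
$$\tfrac12N'(\tau)\le\int\big(\zeta'^2-c_1\zeta\zeta'+\mu\zeta^2\big)|w|^2\le-\kappa N(\tau)+C\int_{0<\xi<1}|w|^2 . \tag{3.4}$$

The strip $0<\xi<1$ lies in $\{y>Y(\tau)\}$, so the last integral is bounded by (3.3). Also $N(0)\le\|v^0\|^2_{L^2_a}$. Hence $N(t)\le C$, uniformly in $t$.

This controls $\int e^{ay}|v^t|^2$ over $\{y>C_0+1\}$, and (3.3) controls the rest. So $v^t$ is bounded in $L^2_a$. Finally, (2.3) and Lemma 6 give
$$\|v^t\|_{H^1_a}\le Ce^{a(Y(t-1)-Y(t))/2}\|v^{t-1}\|_{L^2_a}\le C. \qquad∎$$

### 3.4 Relaxation

Let us consider the dissipation normalized at the invasion point:
$$\hat D(t)=e^{-\bar c(Y(t)-\bar ct)}D_{\bar c}(t)=\int e^{\bar cy}\big|\Delta v^t+\bar c\,\partial_yv^t-g(x,v^t)\big|^2 .$$

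**Proposition 1** (relaxation). *The quantity $\hat D(t)$ goes to $0$ as $t\to+\infty$.*

*Proof.* Let $s=s(t)$ be the supremum of the speeds $c\le c_+$ such that $E_c(t)<0$. Then $c_0\le s(t)\le\bar c$, and $s(t)\to\bar c$ because each $E_c$ is nonincreasing in time. By continuity in $c$, $\mathcal E_s[v^t]\le0$. Therefore
$$\mathcal E_{\bar c}[v^t]\le\int_{\mathbb R}(e^{\bar cy}-e^{sy})\,e_{v^t}(y)\,dy .$$

For $y<0$ the first factor is negative and $e_{v^t}\ge-\Lambda$. This region contributes at most $\Lambda(1/s-1/\bar c)$.

For $y>0$ the first factor lies between $0$ and $(\bar c-s)ye^{\bar cy}\le C(\bar c-s)e^{ay}$. This region contributes at most $C(\bar c-s)\|v^t\|^2_{H^1_a}$.

By Lemma 7, it follows that $\mathcal E_{\bar c}[v^t]\le C(\bar c-s(t))$ for $t\ge1$. By (2.3) and (3.1),
$$D_{\bar c}(t+1)\le CE_{\bar c}(t)=Ce^{\bar c(Y(t)-\bar ct)}\mathcal E_{\bar c}[v^t].$$
Lemma 6 gives $Y(t)-Y(t+1)\le C_0$. Hence $\hat D(t+1)\le C(\bar c-s(t))$, which goes to $0$. ∎

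### 3.5 Convergence and proof of Theorem 1

By (3.3) and Lemma 7, the difference
$$Z(t)-Y(t)=\bar c^{-1}\ln\|v^t\|^2_{L^2_{\bar c}}$$
is bounded for $t\ge1$. Since $2\int e^{\bar cy}w\cdot w_y=-\bar c\int e^{\bar cy}|w|^2$, we have
$$|Z'(t)-\bar c|=\frac{2\big|\int e^{\bar cy}w\cdot(w_t+\bar cw_y)\big|}{\bar c\int e^{\bar cy}|w|^2}\le\frac{2\,\hat D(t)^{1/2}}{\bar c\,\|v^t\|_{L^2_{\bar c}}}\to0 .$$

Let $t_k\to+\infty$. By (3.3), Lemma 7 and Proposition 1, Lemma 5 applies to the functions $w(\cdot,Z(t_k)+\cdot,t_k)$, with $c=\bar c$. These functions have norm $1$ in $L^2_{\bar c}$. So a subsequence converges in $H^1_{\bar c}$ to a function that defines a steep wave.

The path $t\mapsto w(\cdot,Z(t)+\cdot,t)$ is thus continuous and asymptotically compact in $H^1_{\bar c}$. Its $\omega$-limit set $\mathcal T$ is nonempty, compact and connected, and it attracts the path. Uniform convergence on half-spaces follows from (2.1). ∎

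### 3.6 Proof of Theorem 2

By (2.9), a steep wave of speed $c$ has $\mathcal E_{c'}<0$ for every $c'<c$. Hence $c\le c^*$. This proves the necessity of the condition, and that no steep wave is faster than $c^*$.

Conversely, assume that $c_{\rm lin}<c^*$. Fix $c_0$ between these two speeds, and $\mu,\delta$ accordingly. Fix $a>c^*$ with $ac^*/2-a^2/4>\mu$.

Let us apply Theorem 1 to the compactly supported initial conditions provided by Lemma 3. This gives steep waves $\gamma+v_k$, bounded by $R_0$, with speeds $s_k\to c^*$. We may assume that $s_k>c_0$, so that $\mathcal E_{c_0}[v_k]<0$ by (2.9).

Translate $v_k$ so that its invasion point is $0$. By (2.7), the sequence is bounded in $L^2_{c_0}$. For $M\ge a$, let us test (1.2) against $\zeta^2v_k$, where
$$\zeta(y)=\chi(y)\exp\big(\tfrac12\min(ay,\,s_ky+M)\big).$$
This is legitimate because $v_k\in H^2_{s_k}$. As in (3.4), we get
$$0\le\int\big(\zeta'^2-s_k\zeta\zeta'+\mu\zeta^2\big)|v_k|^2 .$$
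For $y>1$ the ratio $\zeta'/\zeta$ equals $a/2$ or $s_k/2$. For large $k$, the bracket is then at most $-\kappa'\zeta^2$, with $\kappa'>0$ independent of $k$ and $M$. Letting $M\to+\infty$ shows that $(v_k)$ is bounded in $L^2_a$.

By (2.2), the sequence is also bounded in $H^2_{c^*}$. Lemma 5 therefore applies, with $c=c^*$ and $f_k=(c^*-s_k)\partial_yv_k$. The limit is nonzero by (2.1), so it defines a steep wave of speed $c^*$. Its energy vanishes by (2.9), so it is a minimizer by Lemma 3. ∎

### 3.7 Proof of Theorem 3

**Proof of conclusion 1.** If $\gamma$ is stable, apply Theorem 2. Since $v\in H^2_{c^*}$, we have $\|v(y)\|_{H^1}\le Ce^{-c^*y/2}$.

Assume now that $\mu_1<0$. The wells are nondegenerate, so $\mu_1$ is an eigenvalue. Let $\varphi\in H^2(\mathbb R)$ be an eigenfunction. Take $c>2\sqrt K$, with $K$ as in the proof of Lemma 3, and write $P=-\Delta-c\partial_y$. Let $\lambda\in(0,c/2)$ solve $\lambda(c-\lambda)=-\mu_1$. Then $v_1=e^{-\lambda y}\varphi$ lies in the kernel of $P+D^2W(\gamma)$.

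*A solution for large $y$.* Choose $b$ with $2\lambda<b<\min(4\lambda,c)$. The quadratic form of $P+D^2W(\gamma)$ on $L^2_b$ is bounded below by
$$\tfrac b2\big(c-\tfrac b2\big)+\mu_1>0 .$$
So this operator is invertible from $H^2_b$ to $L^2_b$.

Let $\Pi_R$ denote the radial projection onto the ball of radius $R$. For a small $\varepsilon<R_0-\sup|\gamma|$, set
$$Q(v)=g(x,\Pi_\varepsilon v)-D^2W(\gamma)\Pi_\varepsilon v .$$
This map has Lipschitz constant $O(\varepsilon)$, and $|Q(v)|\le C\min(|v|^2,|v|)$. Hence $Q(v_1)\in L^2_b$. The contraction principle gives $r_1\in H^2_b$ with
$$(P+D^2W(\gamma))r_1=-Q(v_1+r_1).$$
For $y$ beyond some $y_0$, the function $v_1+r_1$ is bounded by $\varepsilon$, and so it solves (1.2).

*Extension to the plane.* Let $v_2=\chi(y-y_0)(v_1+r_1)$. Its error $f=Pv_2+g(x,v_2)$ belongs to $L^2$ and is supported in $y_0\le y\le y_0+1$.

The inverse of $P$ has norm at most $4/c^2$ on $L^2_c$. The map $\nabla W\circ\Pi_{R_0}$ is $K$-Lipschitz, and $4K/c^2<1$. A second contraction therefore gives $r_2\in H^2_c$ such that $\phi=\gamma+v_2+r_2$ solves
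$$P\phi+\nabla W(\Pi_{R_0}\phi)=0 .$$

The function $p=(|\phi|-R_0)_+$ is at most $|r_2|$. By Kato's inequality and (H$_{\rm coerc}$), it satisfies $Pp\le0$. Thus $e^{cy/2}p$ is a nonnegative $L^2$ subsolution of $-\Delta+c^2/4$, and it vanishes.

So $\phi$ is bounded and $\phi-\gamma$ solves (1.2). Finally,
$$\phi(y)-\gamma=e^{-\lambda y}(\varphi+o(1))\quad\text{in }H^1(\mathbb R)\text{ as }y\to+\infty .$$
Hence $\phi$ is a wave invading $\gamma$.

**Proof of conclusion 2.** Let
$$I(y)=\int_{-\infty}^y\|\phi_y(y')\|^2dy',$$
which is finite by (2.8). The same identity gives
$$\mathcal A(\phi(y))=\ell+cI(y)+\tfrac12\|\phi_y(y)\|^2 . \tag{3.5}$$
Write $\mathcal A'(q)=-q''+\nabla W(q)$, so that $\mathcal A'(\phi(y))=\phi_{yy}+c\phi_y$. Applying (2.2) to $\phi_y$ and taking traces, we obtain
$$\|\phi_y(y)\|_{H^1}^2+\|\mathcal A'(\phi(y))\|^2\le C\big(I(y+1)-I(y-1)\big). \tag{3.6}$$
Hence, for any $y_k\to-\infty$, the paths $q_k=\phi(y_k)$ satisfy $\mathcal A(q_k)\to\ell$ and $\|\mathcal A'(q_k)\|\to0$. They are also bounded in $C^{2,\alpha}$.

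We now use the classical splitting of such sequences (compare [6]). Choose $r$ so that the closed balls of radius $r$ around the wells are disjoint and $D^2W\ge\nu>0$ on them.

Each point at which $q_k$ lies outside these balls carries a definite amount of action in its neighbourhood. After extraction, all such points stay at bounded distance from finitely many of them, $x_k^1<\dots<x_k^J$, whose mutual distances diverge. After a further extraction, $q_k(x_k^j+\cdot)$ converges locally in $C^2$ to a connection $\gamma_j$.

For large $L$, remove the intervals $|x-x_k^j|<L$. On each remaining interval $S$, the path $q_k$ stays in the ball around a single well $a_S$. So the $\gamma_j$ form a chain from $a^-$ to $a^+$. Testing $\mathcal A'(q_k)$ against $q_k-a_S$ gives
$$\int_S\big(|q_k'|^2+\tfrac\nu2|q_k-a_S|^2\big)dx\le\sum_{\partial S}|q_k'|\,|q_k-a_S|+\frac{\|\mathcal A'(q_k)\|^2}{2\nu}.$$
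The right-hand side goes to $0$ when $k\to+\infty$ and then $L\to+\infty$. Therefore $\ell=\sum_j\mathcal A(\gamma_j)$.

The same estimate shows that $q_k(x_k^1+\cdot)-\gamma_1\to0$ in $H^1$ if $J=1$, and that $q_k-a^-\to0$ in $H^1$ if $J=0$.

**Proof of conclusion 3.** The argument is a simple case of Simon's method [19]. We claim that, for $y$ negative enough,
$$|\mathcal A(\phi(y))-\ell|\le C\|\mathcal A'(\phi(y))\|^2 . \tag{3.7}$$
It suffices to prove this along a subsequence of any sequence $y_k\to-\infty$. By assumption, $J\le1$ in the splitting above.

If $J=1$, translate $q_k$ so that $r_k=q_k-\gamma_1$ is orthogonal to $\gamma_1'$ and goes to $0$ in $H^1$. Then
$$\mathcal A'(q_k)=-r_k''+D^2W(\gamma_1)r_k+o(\|r_k\|)\quad\text{in }L^2 .$$
Nondegeneracy gives $\|r_k\|_{H^1}\le C\|\mathcal A'(q_k)\|$. Since $|\mathcal A(q_k)-\ell|\le C\|r_k\|^2_{H^1}$, inequality (3.7) follows. If $J=0$, the same argument applies at the well, where the linearized operator is invertible.

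Combining (3.5), (3.6) and (3.7) gives
$$I(y-1)\le C\big(I(y+1)-I(y-1)\big).$$
So $I$ decays exponentially at $-\infty$. By (3.6), so does $\|\phi_y(y)\|_{H^1}$. Hence $\phi(y)$ converges exponentially in $H^1$, and its limit is a constant or a connection, with action $\ell$. ∎

### 3.8 Proof of Corollary 1

If $E_0(t)\ge0$ for all $t$, then $D_0$ is integrable, and it goes to $0$ by (2.3). This is the first case.

Otherwise, (1.3) holds at some time, both for $u$ and for its reflection in $y$. Theorem 1 then applies in both directions, with speeds $c^+$ and $c^-$.

By conclusion 2 of Theorem 3, each limiting wave satisfies $c^\pm\int|\phi_y|^2=\Lambda$. Proposition 1 and Fatou's lemma, applied around each front, give
$$\liminf_{t\to+\infty}\int|u_t|^2\ge\Lambda(c^++c^-).$$
Therefore
$$E_0(t)\le-\Lambda\big(Z^+(t)+Z^-(t)\big)+o(t).$$
By Theorem 1, the regions ahead of the two fronts contribute a bounded amount to $E_0(t)$. Between the fronts,
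$$e_w(y)+\Lambda\ge\mathcal A(u(\cdot,y,t))-m\ge0 .$$
Integrating this inequality from $-Z^-(t)$ to $Z^+(t)$ gives the conclusion. ∎

## Appendix A. A wall ending on a vortex

Let us identify $\mathbb R^2$ with $\mathbb C$ and consider, in the plane,
$$u_t=\Delta u+(1-|u|^2)u+h . \tag{A.1}$$
This is a simple model of a planar order parameter in an external field. In nematic liquid crystals, line defects driven by an applied field are observed to move at constant speed [5].

The potential is $W(u)=\frac14(1-|u|^2)^2-h\operatorname{Re}u+C_h$, normalized to have minimum $0$. For $h>0$ it has a single well, which is nondegenerate. This well is the real number $a_h>1$ such that $a_h^3-a_h=h$.

**Proposition 2** (retraction of a wall). *For $0<h\le1/100$, there is a stable connection $\gamma$ from $a_h$ to itself which winds around $0$. Every wave $\phi$ invading $\gamma$ has a zero, converges exponentially to $a_h$ as $y\to-\infty$, and satisfies $c\int|\phi_y|^2=\mathcal A(\gamma)$. Theorem 1 applies to every admissible solution which initially equals $a_h$ for $y$ negative enough.*

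*Proof.* Let $\sigma>0$ be the least action of a path on $(-\infty,0]$ going from $a_h$ to the half-line $\mathbb R_-=(-\infty,0]\subset\mathbb C$. It is attained, by the direct method.

Following the circle $|u|=a_h$ gives $\sigma\le4a_h^{3/2}\sqrt h<0.41$. On the other hand, $W\ge\frac14(1-|u|^2)^2$ for $|u|\le1$. So reaching $0$ costs at least $\sqrt2/3>0.47$, and the minimizer avoids $0$.

The minimizer therefore satisfies the natural boundary condition $\operatorname{Re}\gamma'(0)=0$. Extending it by $\gamma(x)=\overline{\gamma(-x)}$ gives a connection with action $2\sigma$ and nonzero winding number. Every loop based at $a_h$ which meets $\mathbb R_-$ has action at least $2\sigma$. This includes all loops uniformly close to $\gamma$, so $\gamma$ is stable.

Suppose that a connection has action below $2\sigma$. It avoids $\mathbb R_-$, so it can be written $\rho e^{i\vartheta}$, with $|\vartheta|<\pi$ and $\vartheta(\pm\infty)=0$. Its phase satisfies
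$$(\rho^2\vartheta')'=h\rho\sin\vartheta .$$
Multiplying by $\vartheta$ and integrating gives $\vartheta\equiv0$. Then $\frac12\rho'^2=W(\rho)$, so any extremum of $\rho$ equals $a_h$. Thus $\rho$ is constant, a contradiction.

The only chain with action below $\mathcal A(\gamma)$ is therefore the constant, and Theorem 3 applies. The winding number of $\phi(y)$ is nonzero for large positive $y$ and zero for large negative $y$, so $\phi$ vanishes somewhere. The last claim follows from (1.3). ∎
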